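\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Mo}{\overline{M}_0}
\newcommand{\To}{\overline{T}_0}
\newcommand{\ex}{\mathrm{ex}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
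\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Genuine principal series of tame and wild covers]{Hecke algebras for genuine principal series of tame and wild covers and local Shimura correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we construct a type for every genuine principal series component of an $n$-fold cover of a reductive $p$-adic group and describe its Hecke algebra. There is no condition on $p$ or $n$. For Brylinski--Deligne covers of split groups, we show that the affine part of this algebra is the Iwahori--Hecke algebra of a linear group. In particular, the Borel--Casselman theorem and Savin's local Shimura correspondence hold also when $p$ divides $n$. We then give a necessary and sufficient condition for the correspondence to extend, preserving supports, to the whole Hecke algebra. We verify it for several families of covers and show by examples that each of its two parts can fail.
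\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $F$ of $\Q_p$. We write $O$ for its ring of integers, $\p=\varpi O$ for the maximal ideal, $q$ for the order of $O/\p$, and $|x|_F=q^{-\val(x)}$.

Let $G=\mathbf G(F)$ for a connected reductive $F$-group $\mathbf G$. Let $M$ be a minimal Levi subgroup and $M_0$ its maximal compact subgroup. By a principal series component we mean a Bernstein component with cuspidal support on $M$. When $\mathbf G$ is split, $M$ is a torus $T$, and Roche \cite{Ro} constructed types in the sense of Bushnell--Kutzko \cite{BK} for these components and computed their Hecke algebras. He excluded some primes $p$, depending on the root system.

We now turn to a central extension
$$1\longrightarrow \mu_n\longrightarrow \ol G\longrightarrow G\longrightarrow 1$$
and to its genuine representations, on which $\mu_n$ acts by a fixed faithful character $\epsilon$. Suppose for the moment that $\mathbf G$ is split and $\ol G$ is a Brylinski--Deligne cover. Let $G_{Q,n}$ be the split linear group with the same dual group as $\ol G$. In the \emph{tame} case $p\nmid n$, the local Shimura correspondence of Savin \cite{Sav88,Sav04} (see also \cite{GG}) identifies the Iwahori--Hecke algebras of $\ol G$ and $G_{Q,n}$. Wang \cite{Wa} treated all genuine principal series components, assuming $p\nmid n$ and Roche's restrictions on $p$. He constructed types and matched the affine parts of their Hecke algebras with those for $G_{Q,n}$. He also showed, with a cover of $\mathrm{GL}_2$, that the whole algebras need not match.

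In the \emph{wild} case $p\mid n$, the cover need not split over an Iwahori subgroup, and the preimage of $\mathbf T(O)$ need not be abelian. To our knowledge, types and Shimura correspondences have been obtained there only for particular components of double covers. For metaplectic groups see \cite{LoS,TW}. For simply-laced simply connected groups, Karasiewicz \cite{Kar} treated $F=\Q_2$, and Karasiewicz--Takeda \cite{KT25} treated all $2$-adic fields. In \cite{KT26} the last two authors construct types for all covers of split tori and set a Borel--Casselman theorem for general wild covers as a goal.

The aim of this paper is to remove all conditions on $p$ and $n$. We outline its structure below.

Section 2 collects the facts that we need about covering groups, alcoves and Hecke algebras.

In Section 3 and \S\ref{S:general} we construct the types and describe their Hecke algebras. Here $\mathbf G$ is any connected reductive group and $\ol G$ is any topological central extension. Let $U$ and $U^-$ be the unipotent radicals of two opposite parabolic subgroups with Levi factor $M$. Let $N$ be the normalizer of $M$, and let $I$ be the pointwise fixer of an alcove in the apartment of $M$.

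\begin{thm}[Theorems \ref{type} and \ref{structure}]\label{A}
Let $\tau$ be an irreducible genuine representation of $\Mo$, and $\pi_\tau$ an irreducible representation of $\ol M$ containing it.
\begin{itemize}
\item[(i)] There is a unique irreducible representation $\rho_\tau$ of $\ol I$ whose spaces of $(I\cap U)$-fixed and $(I\cap U^-)$-fixed vectors are both isomorphic to $\tau$. The pair $(\ol I,\rho_\tau)$ is an $[\ol M,\pi_\tau]_{\ol G}$-type.
\item[(ii)] The stabilizer of $\tau$ in $N/M_0$ has the form $W_\tau=W^0_\tau\rtimes\Omega_\tau$ with $W_\tau^0$ an affine reflection group, and
$$\HH(\ol G,\rho_\tau)\simeq \HH(W^0_\tau,(q_s))\rtimes\C[\Omega_\tau,\gamma_\tau].$$
The $2$-cocycle $\gamma_\tau$ is a coboundary if and only if $\tau$ extends to its stabilizer in $\ol N$.
\end{itemize}
\end{thm}

In \S\ref{S:BD} and Section 5 we return to Brylinski--Deligne covers of split groups, with the notation of \S\ref{S:cover}. For a root $\alpha$, the map $z\mapsto\tau(\ol h_\alpha(z^{n_\alpha}))$ is a character of $O^\times$. Let $c_\alpha\geq1$ be least such that it is trivial on $1+\p^{c_\alpha}$, and let $\Phi_\tau$ be the set of roots for which it is trivial on $O^\times$. We call $\tau$ \emph{distinguished} if $\Phi_\tau=\Phi$. Let $G_\tau$ be the split group with cocharacter lattice $Y_{Q,n}$ and coroots $n_\alpha\alpha^\vee$, $\alpha\in\Phi_\tau$. Put $W_{\tau,\ex}=W_\tau^0Y_{Q,n}$ and $R_\tau=W_\tau/W_{\tau,\ex}$. The \emph{affine part} of $\HH(\ol G,\rho_\tau)$ is the subalgebra supported on $W_{\tau,\ex}$.

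\begin{thm}[Theorems \ref{parameters}, \ref{LSC} and \ref{full}]\label{B}
Let $\ol G$ be a Brylinski--Deligne cover of a split group, with $p$ and $n$ arbitrary.
\begin{itemize}
\item[(i)] All parameters $q_s$ equal $q$, and
$$\dim\rho_\tau=\dim\tau\cdot\prod_{\alpha>0}|n_\alpha|_F^{-1}q^{c_\alpha-1}.$$
\item[(ii)] The affine part of $\HH(\ol G,\rho_\tau)$ is isomorphic to the Iwahori--Hecke algebra of $G_\tau$, compatibly with involutions and traces. If $\tau$ is distinguished, then $\HH(\ol G,\rho_\tau)$ is isomorphic to the Iwahori--Hecke algebra of $G_{Q,n}$.
\item[(iii)] Suppose that a distinguished representation exists, and use it to attach to $\tau$ a character $\chi_{Q,n}$ of $\mathbf T_{Q,n}(O)$. Then $\HH(G_{Q,n},\rho_{\chi_{Q,n}})$ and $\HH(\ol G,\rho_\tau)$ have isomorphic affine parts. There is a support-preserving isomorphism of the whole algebras if and only if $\tau$ extends to its stabilizer in $\ol N$ and $W_\tau v=v+Y_{Q,n}$ for some special point $v$ of $W_\tau^0$. Both conditions hold when $|R_\tau|$ is prime to $n$.
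\end{itemize}
\end{thm}

Distinguished representations exist in the setting of \cite{Wa}, and whenever $\ol G$ has a distinguished character in the sense of \cite{GG}. In the former setting $\rho_\tau$ is induced from Wang's type (Remark \ref{compare}), so these theorems contain \cite[Theorem 1.1]{Wa}. Part (iii) gives the correspondence for all genuine principal series components of the $n$-fold cover of $\mathrm{Sp}_{2r}$ and of the Kazhdan--Patterson covers of $\mathrm{GL}_r$, for all $p$ and $n$ (Corollary \ref{families}). In \S\ref{S:examples} we show that the first condition in (iii) fails for a double cover of $\mathrm{GL}_2^4$, and the second for the double cover of $\mathrm{SL}_4$. So $\gamma_\tau$ can be non-trivial for a cover of a split group. For a non-split linear group, a non-trivial cocycle was found in \cite{AFO}.

Several ideas come from earlier work. The passage from $\tau$ to $\rho_\tau$ is the induction functor of Dat \cite[\S2]{Dat}, studied further in \cite{CMO}. For linear groups, Theorem \ref{A}(i) follows from results of \cite{Dat}, which are proved with smooth integral models. We use instead a single rank one identity, \eqref{key}, in the spirit of Howlett--Lehrer \cite{HL94}. It holds in every cover, and it also gives the quadratic relations. Building the Hecke algebra from operators between alcoves follows \cite{Mo,AFMO}, and the comparison with $G_{Q,n}$ through a shift of the origin follows \cite{Wa}. For descriptions of Bernstein components that do not use types, see \cite{Sol} for linear groups and \cite{HW} for covers of classical groups.

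\section{Preliminaries}

\subsection{Covering groups}\label{S:cover}
A bar denotes the preimage in $\ol G$ of a subgroup of $G$. Unipotent radicals of parabolic subgroups lift uniquely to $\ol G$, and the lifts are compatible with inclusions and conjugation \cite[Appendix I]{MW}. We regard these groups and their subgroups as subgroups of $\ol G$.

The rest of this subsection is needed only from \S\ref{S:BD} on. Suppose that $\mathbf G$ is split with root datum $(X,\Phi;Y,\Phi^\vee)$ and Weyl group $W$, that $\mu_n\subset F^\times$, and that $\ol G$ is the Brylinski--Deligne cover given by a pair $(D,\eta)$; see \cite{BD,GG}. Let $Q(y)=D(y,y)$ be the associated $W$-invariant quadratic form on $Y$ and $B_Q$ its bilinear form, so that $B_Q(y,\alpha^\vee)=\alpha(y)Q(\alpha^\vee)$. Put
$$Y_{Q,n}=\{y\in Y:B_Q(y,Y)\subset n\Z\},\qquad n_\alpha=n/\gcd(n,Q(\alpha^\vee)).$$
The split group $G_{Q,n}$ has a maximal torus $\mathbf T_{Q,n}$ with cocharacter lattice $Y_{Q,n}$, roots $\alpha/n_\alpha$ and coroots $n_\alpha\alpha^\vee$. Its complex dual group is $\ol G^\vee$.

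Let $\ol e_\alpha:F\to\ol G$ lift a Chevalley system. Put $\ol w_\alpha(a)=\ol e_\alpha(a)\ol e_{-\alpha}(-a^{-1})\ol e_\alpha(a)$ and $\ol h_\alpha(a)=\ol w_\alpha(a)\ol w_\alpha(-1)$. With $(\cdot,\cdot)_n$ the Hilbert symbol, commutators in $\ol T$ are given by
\begin{equation}\label{comm}
[y(a),z(b)]=(a,b)_n^{B_Q(y,z)}\qquad(y,z\in Y).
\end{equation}
We also have $\ol w_\alpha(a)=\ol w_{-\alpha}(-a^{-1})$ and $\ol h_\alpha(a)\ol h_\alpha(b)=(a,b)_n^{Q(\alpha^\vee)}\ol h_\alpha(ab)$. The last relation gives
\begin{equation}\label{ww}
\ol w_\alpha(ua)\,\ol w_\alpha(a)^{-1}=(a,u)_n^{Q(\alpha^\vee)}\,\ol h_\alpha(u).
\end{equation}

If $b\in\Z$ and $m=n/\gcd(n,b)$, then $(\cdot,\cdot)_n^b$ is a power of $(\cdot,\cdot)_m$ with exponent prime to $m$. Let
$$O^{(m)}=\{u\in O^\times:(O^\times,u)_m=1\}.$$
The map $u\mapsto(\varpi,u)_m$ is an isomorphism $O^{(m)}/O^{\times m}\to\mu_m$; see \cite[\S2.1]{KT26}. Since $[O^\times:O^{\times m}]=m|m|_F^{-1}$, we get
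\begin{equation}\label{index}
[O^\times:O^{(m)}]=|m|_F^{-1}.
\end{equation}

\subsection{Walls and alcoves}
Let $\mathbf G$ and $\ol G$ be arbitrary again. Let $\mathbf S$ be the maximal split torus with centralizer $M$, and $\Phi$ the set of its non-divisible roots. Each $\alpha\in\Phi$ has a root group $U_\alpha$, and for a positive system $\Psi\subset\Phi$ we let $U_\Psi$ be the group generated by the $U_\alpha$, $\alpha\in\Psi$. The group $W_\ex=N/M_0=\ol N/\Mo$ acts faithfully and properly on the extended apartment $V$, an affine space under $X_*(\mathbf S)\otimes\R$. We recall the following facts from \cite[\S6]{BT} and \cite[\S1, \S3.1, \S3.3]{Ti}.

For $u\in U_\alpha\setminus\{1\}$ there are unique $u',u''\in U_{-\alpha}$ such that $m(u):=u'uu''$ lies in $\ol N$. This element acts on $V$ as the reflection $s_H$ in a hyperplane $H=H(u)$ parallel to $\ker\alpha$, and $H(u')=H(u'')=H(u)$. These hyperplanes are the \emph{walls}. They form a locally finite family, and the components of their complement are the \emph{alcoves}.

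For an alcove $C$, let $U_{\alpha,C}$ consist of $1$ and of those $u$ for which $C$ lies on the side of $H(u)$ towards which $\alpha$ increases. This is a compact open subgroup of $U_\alpha$. These subgroups exhaust $U_\alpha$ as $\alpha$ tends to $+\infty$ on $C$, and shrink to $\{1\}$ as $\alpha$ tends to $-\infty$. Let $I_C$ be the pointwise fixer of $C$ in $G$. The group $U_{\Psi,C}=I_C\cap U_\Psi$ is the product, in any order, of the $U_{\alpha,C}$ with $\alpha\in\Psi$, and multiplication is a homeomorphism
$$U_{-\Psi,C}\times\Mo\times U_{\Psi,C}\longrightarrow\ol I_C.$$
Intersecting with a Levi subgroup of semisimple rank one, we see that $K_{\alpha,C}=U_{-\alpha,C}\Mo U_{\alpha,C}$ is a group as well. We fix an alcove $A_0$ and put $I=I_{A_0}$. Then $\ol G=\bigsqcup_{w\in W_\ex}\ol Iw\ol I$.

In the split case $V=Y\otimes\R$ and $W_\ex=Y\rtimes W$, with $y(\varpi^{-1})$ acting as the translation $\mathsf t_y$. If $\val(a)=k$, then $H(\ol e_\alpha(a))$ is the zero set of $\alpha+k$, and $m(\ol e_\alpha(a))=\ol w_\alpha(a)$. There we take for $A_0$ the alcove on which $0<\alpha<1$ for all positive roots $\alpha$.

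\subsection{Types and Hecke algebras}
Compactly supported complex measures on $\ol G$ form an algebra under convolution, with the usual involution $*$. It acts on every smooth representation. We write $e_K$ for the Haar probability measure of a compact subgroup $K$. If $K=K_1K_2$ for closed subgroups $K_1,K_2$, then $e_K=e_{K_1}e_{K_2}$. We write $e_\tau$ for the central idempotent on $\Mo$ attached to $\tau$. Irreducible representations of compact groups are given invariant inner products.

Let $K\subset\ol G$ be compact open and $\rho$ an irreducible smooth representation of $K$. The Hecke algebra $\HH(\ol G,\rho)$ of \cite{BK} consists of the compactly supported functions $f:\ol G\to\End(\rho^\vee)$ with $f(kgk')=\rho^\vee(k)f(g)\rho^\vee(k')$. It acts on $\Hom_K(\rho,\pi)$ for every smooth $\pi$. This functor of $\pi$ is represented by $\ind_K^{\ol G}\rho$, so $\HH(\ol G,\rho)$ is the algebra of all its natural endomorphisms. For $\xi\in\End(\rho)$ and $g\in\ol G$, the endomorphism
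\begin{equation}\label{support}
\phi\longmapsto\int_K\pi(kg)\,\phi\,\xi\,\rho(k)^{-1}\,dk
\end{equation}
is supported on $KgK$. The involution is $f^*(g)=f(g^{-1})^*$, and $f^*$ acts as the adjoint of $f$ whenever $\pi$ has an invariant inner product. The trace is the multiple of $f\mapsto\operatorname{tr}f(1)$ that takes the value $1$ on the identity.

The pair $(K,\rho)$ is an \emph{$\mathfrak s$-type} if the irreducible representations of $\ol G$ containing $\rho$ are exactly those with inertial support $\mathfrak s$. The theory of cuspidal support and the Bernstein decomposition hold for $\ol G$ \cite{FP}. Hence an $\mathfrak s$-type gives an equivalence between the component of $\mathfrak s$ and the category of $\HH(\ol G,\rho)$-modules; see \cite[\S4]{BK} and \cite[\S3]{Wa}.

\section{Construction of types}

Throughout this section $\mathbf G$ and $\ol G$ are arbitrary.

\subsection{Groups with an Iwahori decomposition}
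The results of this subsection are essentially contained in \cite[\S2]{Dat} and \cite{CMO}. We prove them because we need the exact constants.

Let $K$ be a profinite group with closed subgroups $U^-,L,U$. Assume that $L$ normalizes $U$ and $U^-$, and that multiplication $U^-\times L\times U\to K$ is a homeomorphism. Write $l(k)$ for the $L$-component of $k$. Let $\tau$ be an irreducible smooth representation of $L$. For $v\in\tau$ put $f_v(k)=\tau(l(k))v$, and let $\rho$ be the span of the right translates of the functions $f_v$.

\begin{lm}\label{Iwahori}
\begin{itemize}
\item[(i)] The representation $\rho$ is irreducible, and $\rho^U\simeq\rho^{U^-}\simeq\tau$.
\item[(ii)] If $\rho'$ is irreducible, $(\rho')^U\neq0$ and $(\rho')^{U^-}$ contains $\tau$, then $\rho'\simeq\rho$. In particular, exchanging $U$ and $U^-$ does not change $\rho$. For a smooth representation $\pi$ of $K$, the space $e_Ue_{U^-}e_\tau\pi$ consists of the $U$-fixed vectors in the $\rho$-isotypic part of $\pi$.
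\item[(iii)] The map $e_{U^-}:\rho^U\to\rho^{U^-}$ is $\lambda^{1/2}$ times an isometry, where
$$\lambda=\frac{\dim\tau}{\dim\rho},\qquad \lambda\cdot\mathrm{id}_\tau=\int_U\int_{U^-}\tau(l(uu^-))\,du^-du$$
for the Haar probability measures.
\end{itemize}
\end{lm}

\begin{proof}
The $f_v$ are exactly the $U$-fixed vectors of the semisimple representation $\Ind_{U^-L}^K\tau$, and they form a copy of $\tau$. So only one irreducible summand has $U$-fixed vectors, and it is $\rho$. Frobenius reciprocity now gives $\tau\subset\rho^{U^-}$ and the first assertion of (ii). Since $K=U^-LU$, the space $\rho$ is spanned by $U^-\rho^U$. Hence $e_{U^-}$ maps $\rho^U$ onto $\rho^{U^-}$, which proves (i).

By Schur's lemma this map is $\lambda^{1/2}$ times an isometry for some $\lambda>0$. Its adjoint is $e_U$, so $e_Ue_{U^-}f_v=\lambda f_v$. This gives the rest of (ii), and evaluating at $1$ gives the integral formula. Finally, the squared Hilbert--Schmidt norm of $e_{U^-}\rho(k)e_U$ equals $\lambda\dim\tau$ for every $k\in K$. By Schur orthogonality its mean is $(\dim\tau)^2/\dim\rho$.
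\end{proof}

From now on $\tau$ is an irreducible genuine representation of $\Mo$. Write $e_{\alpha,C}$ and $e_{\Psi,C}$ for the idempotents of $U_{\alpha,C}$ and $U_{\Psi,C}$, and put
$$P_{\Psi,C}=e_{\Psi,C}\,e_{-\Psi,C}\,e_\tau.$$
Let $\lambda_{\alpha,C}=\lambda_{-\alpha,C}$ be the constant of Lemma \ref{Iwahori} for $K_{\alpha,C}$ and $\tau$.

If $\alpha$ is simple in $\Psi$, then $\Psi\setminus\{\alpha\}$ defines the unipotent radical of a parabolic subgroup whose Levi factor contains $K_{\alpha,C}$. Let $e_{\Psi\setminus\alpha,C}$ be the idempotent of the intersection of this radical with $I_C$. It commutes with all measures on $K_{\alpha,C}$, and
\begin{equation}\label{factor}
e_{\Psi,C}=e_{\alpha,C}\,e_{\Psi\setminus\alpha,C},\qquad e_{s_\alpha\Psi,C}=e_{-\alpha,C}\,e_{\Psi\setminus\alpha,C}.
\end{equation}

\begin{prop}\label{rho}
The representation $\rho_C$ of $\ol I_C=U_{-\Psi,C}\Mo U_{\Psi,C}$ attached to $\tau$ does not depend on $\Psi$, and $\dim\rho_C=\dim\tau\prod_{\alpha\in\Psi}\lambda_{\alpha,C}^{-1}$. There are $\Mo$-equivariant isometries $\iota_\Psi$ from $\tau$ onto the $U_{\Psi,C}$-fixed vectors of $\rho_C$, one for each $\Psi$, such that
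$$\iota_{s_\alpha\Psi}=\lambda_{\alpha,C}^{-1/2}\,e_{-\alpha,C}\,\iota_\Psi\quad\text{whenever $\alpha$ is simple in $\Psi$.}$$
\end{prop}

\begin{proof}
We drop $C$ from the notation. Let $\rho$ be defined by $\Psi$, and let $\alpha$ be simple in $\Psi$. By \eqref{factor}, $e_\Psi\rho=P_\Psi\rho$ is contained in $e_\alpha e_{-\alpha}e_\tau\rho$. On $e_\Psi\rho$ the operator $e_{s_\alpha\Psi}$ agrees with $e_{-\alpha}$. By Lemma \ref{Iwahori} for $K_\alpha$, it is therefore $\lambda_\alpha^{1/2}$ times an isometry there. So $e_{s_\alpha\Psi}\rho$ contains $\tau$, and likewise $e_{-s_\alpha\Psi}\rho$ does. By Lemma \ref{Iwahori}(ii), $\rho$ is also the representation defined by $s_\alpha\Psi$, and hence by every positive system.

If $\Psi'\subset\Psi\cup\Psi''$, then $U_{\Psi',C}$ is the product of its intersections with $U_{\Psi'',C}$ and $U_{\Psi,C}$. Thus $e_{\Psi''}e_{\Psi'}e_\Psi=e_{\Psi''}e_\Psi$. It follows that the maps
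$$j_{\Psi',\Psi}=\Big(\prod_{\alpha\in\Psi\setminus\Psi'}\lambda_\alpha^{-1/2}\Big)e_{\Psi'}:\ e_\Psi\rho\longrightarrow e_{\Psi'}\rho$$
compose along minimal galleries of positive systems. In particular they are unitary, and $\Psi'=-\Psi$ gives the dimension formula. Moreover $j_{\Psi,\Psi'}=j_{\Psi',\Psi}^*=j_{\Psi',\Psi}^{-1}$. If $\Psi'$ and $\Psi''$ are adjacent, one of them lies on a minimal gallery from $\Psi$ to the other. In either case we get $j_{\Psi'',\Psi'}j_{\Psi',\Psi}=j_{\Psi'',\Psi}$. Now choose one $\iota_\Psi$ and put $\iota_{\Psi'}=j_{\Psi',\Psi}\iota_\Psi$.
\end{proof}

We put $\rho_\tau=\rho_{A_0}$. For a smooth representation $\pi$ of $\ol G$, put $\pi_C=\Hom_{\ol I_C}(\rho_C,\pi)$, and write $\phi_\Psi=\phi\circ\iota_\Psi$ for $\phi\in\pi_C$. For each $\Psi$, the map $\phi\mapsto\phi_\Psi$ is a bijection from $\pi_C$ onto $\Hom_{\Mo}(\tau,P_{\Psi,C}\pi)$, and
\begin{equation}\label{turn}
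\phi_{s_\alpha\Psi}=\lambda_{\alpha,C}^{-1/2}\,e_{-\alpha,C}\,\phi_\Psi\qquad(\alpha\text{ simple in }\Psi).
\end{equation}

\subsection{The stabilizer of $\tau$}\label{S:stab}
Let $W_\tau\subset W_\ex$ be the stabilizer of the isomorphism class of $\tau$, and $\ol N_\tau$ its preimage in $\ol N$. Let $\dot w\in\ol N$ represent $w\in W_\ex$. Denote by $\mathcal L_w$ the space of measures $\sigma$ on $\dot w\Mo$ that commute with $\Mo$ and satisfy $\sigma=\sigma e_\tau$. Writing $\sigma=\delta_{\dot w}\nu$, the map $\sigma\mapsto\tau(\nu)$ identifies $\mathcal L_w$ with the space of intertwiners from $\tau$ to $t\mapsto\tau(\dot w^{-1}t\dot w)$. So $\mathcal L_w$ is a line if $w\in W_\tau$, and is zero otherwise. For $0\ne\sigma\in\mathcal L_w$, the measure $\sigma^*\sigma$ is a positive multiple of $e_\tau$. Therefore
$$\wt W_\tau=\bigcup_{w\in W_\tau}\{\sigma\in\mathcal L_w:\sigma^*\sigma=e_\tau\}$$
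is a group with identity $e_\tau$. It is a central extension of $W_\tau$ by the unit circle $\mathbb S^1$.

Choose $\sigma_w\in\wt W_\tau$ over each $w$, with $\sigma_1=e_\tau$, and define $\gamma_\tau$ by $\sigma_w\sigma_{w'}=\gamma_\tau(w,w')\sigma_{ww'}$. Since $\sigma_w^*$ commutes with measures on $\Mo$, the map $\dot w\mapsto\tau(\delta_{\dot w}\sigma_w^*)$ is a projective extension of $\tau$ to $\ol N_\tau$ with cocycle $\gamma_\tau^{-1}$. By Schur's lemma, $\gamma_\tau$ is a coboundary if and only if $\tau$ extends to $\ol N_\tau$.

If $\sigma\in\mathcal L_w$ and a measure $\kappa$ commutes with $\Mo$, then
\begin{equation}\label{conj}
\sigma\kappa=(\delta_{\dot w}\,\kappa\,\delta_{\dot w}^{-1})\,\sigma.
\end{equation}
In particular $\sigma e_{\alpha,C}=e_{w\alpha,wC}\,\sigma$. Also $\lambda_{w\alpha,wC}=\lambda_{\alpha,C}$ for $w\in W_\tau$. In view of \eqref{turn}, an element $\sigma\in\wt W_\tau$ over $w$ thus defines a bijection
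$$\sigma:\pi_C\to\pi_{wC},\qquad(\sigma\phi)_{w\Psi}=\sigma\,\phi_\Psi\ \text{ for all }\Psi.$$

\subsection{Crossing walls}
Say that $\Psi$ is \emph{adapted} to a pair of alcoves $(C,C')$ if it contains every root $\alpha$ with $U_{\alpha,C}\subsetneq U_{\alpha,C'}$. For example, the positive system of a regular vector from a point of $C$ to a point of $C'$ is adapted. For adapted $\Psi$ we have $U_{\Psi,C}\subset U_{\Psi,C'}$ and $U_{-\Psi,C}\supset U_{-\Psi,C'}$, so $e_{\Psi,C'}P_{\Psi,C}=P_{\Psi,C'}e_{-\Psi,C}$. We may therefore define a map $\JJ_{C',C}:\pi_C\to\pi_{C'}$, natural in $\pi$, by
\begin{equation}\label{J}
(\JJ_{C',C}\phi)_\Psi=[U_{\Psi,C'}:U_{\Psi,C}]^{1/2}\,e_{\Psi,C'}\,\phi_\Psi.
\end{equation}

\begin{lm}\label{Jlemma}
\begin{itemize}
\item[(i)] The map $\JJ_{C',C}$ does not depend on the adapted system $\Psi$.
\item[(ii)] If no wall separates $C'$ from both $C$ and $C''$, then $\JJ_{C'',C'}\JJ_{C',C}=\JJ_{C'',C}$.
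\item[(iii)] If $\sigma\in\wt W_\tau$ lies over $w$, then $\sigma\JJ_{C',C}=\JJ_{wC',wC}\,\sigma$.
\end{itemize}
\end{lm}

\begin{proof}
All members of a minimal gallery between two adapted systems are adapted. So for (i) it is enough to compare adapted systems $\Psi$ and $s_\beta\Psi$, with $\beta$ simple in $\Psi$. Then $K_{\beta,C}=K_{\beta,C'}$, and the index in \eqref{J} is the same for both systems. For both, the idempotent in \eqref{J} may be replaced by $e_{\Psi\setminus\beta,C'}$. This commutes with $e_{-\beta,C}=e_{-\beta,C'}$, so (i) follows from \eqref{turn}. In (ii), a system adapted to $(C,C'')$ is adapted to $(C,C')$ and to $(C',C'')$, and the claim is clear from \eqref{J}. Part (iii) follows from \eqref{conj}.
\end{proof}

Let $C$ and $C'$ be adjacent across a wall $H$. Let $\alpha$ be the root that is constant on $H$ and increases from $C$ to $C'$. Then $U_{\alpha,C'}\setminus U_{\alpha,C}=\{u\in U_\alpha:H(u)=H\}$, while $U_{\beta,C}=U_{\beta,C'}$ for $\beta\neq\pm\alpha$. Put
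$$d_H=[U_{\alpha,C'}:U_{\alpha,C}],\qquad \Theta_{\alpha,H}=\int_{U_{\alpha,C'}\setminus U_{\alpha,C}}\delta_{m(u)}\,du,$$
where $du$ is the Haar probability measure of $U_{\alpha,C'}$. Both depend only on $(\alpha,H)$. Conjugation by $m(u)$ shows that $d_H$ is the same for $-\alpha$.

The measure $\Theta_{\alpha,H}$ is supported on the coset $s_H$. It commutes with $\Mo$, because $tm(u)t^{-1}=m(tut^{-1})$. It is self-adjoint, because $m(u^{-1})=m(u)^{-1}$. We call $H$ \emph{relevant} if $\Theta_{\alpha,H}e_\tau\neq0$. In that case $s_H\in W_\tau$, and
$$\Theta_{\alpha,H}e_\tau=\theta_H\sigma_H\quad\text{with }\theta_H>0\text{ and }\sigma_H\in\wt W_\tau\text{ of order two.}$$
By \eqref{conj}, $\sigma\Theta_{\alpha,H}\sigma^*=\Theta_{w\alpha,wH}e_\tau$ for $\sigma\in\wt W_\tau$ over $w$. Taking $\sigma=\sigma_H$ shows that relevance, $\theta_H$ and $\sigma_H$ do not depend on the sign of $\alpha$. It follows that $W_\tau$ permutes the relevant walls, and that
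\begin{equation}\label{equiv}
\theta_{wH}=\theta_H,\qquad\sigma\sigma_H\sigma^*=\sigma_{wH}.
\end{equation}

\begin{prop}\label{cross}
With this notation, $\lambda_{\alpha,C}=\lambda_{\alpha,C'}$ and
$$\JJ_{C,C'}\JJ_{C',C}=\begin{cases}1&\text{if $H$ is not relevant,}\\ 1+\theta_H(d_H/\lambda_{\alpha,C})^{1/2}\,\sigma_H\JJ_{C',C}&\text{if $H$ is relevant.}\end{cases}$$
The map $\JJ_{C',C}$ is bijective. If $\pi$ has an invariant inner product, its adjoint is $\JJ_{C,C'}$.
\end{prop}

\begin{proof}
Abbreviate
$$x=e_{\alpha,C'},\quad x_+=e_{\alpha,C},\quad y=e_{-\alpha,C},\quad \lambda=\lambda_{\alpha,C},\quad\lambda'=\lambda_{\alpha,C'},$$
and write $d=d_H$, $\Theta=\Theta_{\alpha,H}$. If $H(u)=H$, then $u',u''\in U_{-\alpha,C}$, and $m(u)$ conjugates $U_{\alpha,C'}$ onto $U_{-\alpha,C}$. So $y\delta_uy=y\delta_{m(u)}y=\delta_{m(u)}xy$. Integrating over $U_{\alpha,C'}$ gives
\begin{equation}\label{key}
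yxy=d^{-1}\,yx_+y+\Theta\,xy.
\end{equation}

Choose $\Psi$ in which $\alpha$ is simple, and put $\Psi'=s_\alpha\Psi$. Then $\Psi$ is adapted to $(C,C')$, and $\Psi'$ to $(C',C)$. Let $\phi\in\pi_C$ and $\phi'\in\pi_{C'}$. By \eqref{turn} we have $\phi_\Psi=\lambda^{-1/2}x_+\phi_{\Psi'}$. Together with \eqref{factor} and \eqref{J}, this gives the first of the following formulas, and the second holds by symmetry:
\begin{equation}\label{adjacent}
(\JJ_{C',C}\phi)_\Psi=(d/\lambda)^{1/2}x\phi_{\Psi'},\qquad(\JJ_{C,C'}\phi')_{\Psi'}=(d/\lambda')^{1/2}y\phi'_\Psi.
\end{equation}
We have $y\phi_{\Psi'}=\phi_{\Psi'}$, and $yx_+\phi_{\Psi'}=\lambda\phi_{\Psi'}$ by \eqref{turn}. So \eqref{key} yields
\begin{align*}
(\JJ_{C,C'}\JJ_{C',C}\phi)_{\Psi'}&=d(\lambda\lambda')^{-1/2}\,yxy\,\phi_{\Psi'}\\
&=(\lambda/\lambda')^{1/2}\phi_{\Psi'}+(d/\lambda')^{1/2}\,\Theta\,(\JJ_{C',C}\phi)_\Psi.
\end{align*}

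Suppose that $H$ is not relevant. Then $\JJ_{C,C'}\JJ_{C',C}=(\lambda/\lambda')^{1/2}$, and by symmetry $\JJ_{C',C}\JJ_{C,C'}=(\lambda'/\lambda)^{1/2}$. So both maps are bijective. Taking any $\pi$ with $\pi_C\ne0$, we see that the two scalars agree, that is, $\lambda=\lambda'$.

Suppose that $H$ is relevant. Then $\lambda=\lambda'$ because $s_H\in W_\tau$, and we obtain the stated formula. By Lemma \ref{Jlemma}(iii), it says that $E=\sigma_H\JJ_{C',C}=\JJ_{C,C'}\sigma_H$ satisfies
\begin{equation}\label{quad}
E^2=1+\theta_H(d_H/\lambda)^{1/2}E.
\end{equation}
Hence $E$ and $\JJ_{C',C}$ are bijective.

Finally, the inner product of $\pi_C$ or $\pi_{C'}$ can be computed on any one component. By \eqref{adjacent}, both $\langle\JJ_{C',C}\phi,\phi'\rangle$ and $\langle\phi,\JJ_{C,C'}\phi'\rangle$ equal $(d/\lambda)^{1/2}\langle\phi_{\Psi'},\phi'_\Psi\rangle$.
\end{proof}

Thus $\lambda_\alpha:=\lambda_{\alpha,C}$ does not depend on $C$. By Lemma \ref{Jlemma}(ii), applied along a minimal gallery, the last two assertions of the proposition hold for all pairs of alcoves.

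\subsection{Types for genuine principal series}

\begin{thm}\label{type}
Let $\pi$ be a smooth representation of $\ol G$, let $\Psi$ be a positive system, and let $\pi_{U_\Psi}$ be the Jacquet module. Sending $\phi$ to the image of $\phi_\Psi$ is an isomorphism
$$\Hom_{\ol I}(\rho_\tau,\pi)\longrightarrow\Hom_{\Mo}(\tau,\pi_{U_\Psi}).$$
The pair $(\ol I,\rho_\tau)$ is an $[\ol M,\pi_\tau]_{\ol G}$-type.
\end{thm}

\begin{proof}
Let $C$ denote an alcove on which all roots of $\Psi$ are sufficiently large. Then $\Psi$ is adapted to $(A_0,C)$. If $\phi_\Psi$ vanishes in $\pi_{U_\Psi}$, then $e_{\Psi,C}\phi_\Psi=0$ for such a $C$. So $\JJ_{C,A_0}\phi=0$, and $\phi=0$.

Next, lift a given element of $\Hom_{\Mo}(\tau,\pi_{U_\Psi})$ to $f\in\Hom_{\Mo}(\tau,\pi)$. Choose $C$ so that $U_{-\Psi,C}$ fixes the image of $f$. Then $e_{\Psi,C}f=P_{\Psi,C}f$, and since $\JJ_{C,A_0}$ is onto, this equals $(\JJ_{C,A_0}\phi)_\Psi$ for some $\phi$. By \eqref{J}, a positive multiple of $\phi_\Psi$ has the same image in $\pi_{U_\Psi}$ as $f$. This proves the first assertion.

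Now let $\pi$ be irreducible. If its inertial support is $[\ol M,\pi_\tau]_{\ol G}$, then for some $\Psi$ an unramified twist of $\pi_\tau$ is a quotient of $\pi_{U_\Psi}$. So $\pi$ contains $\rho_\tau$. Conversely, suppose that $\pi$ contains $\rho_\tau$. The isotypic parts of the $\ol M$-conjugates of $\tau$ form a non-zero direct summand of the finitely generated $\ol M$-module $\pi_{U_\Psi}$. Hence $\pi_{U_\Psi}$ has an irreducible quotient $\pi'$ containing $\tau$. The abelian group $\ol M/\Mo$ has an eigenvector in the non-zero finite-dimensional space $\Hom_{\Mo}(\pi_\tau,\pi')$. So $\pi'$ is an unramified twist of $\pi_\tau$, and Frobenius reciprocity completes the proof.
\end{proof}

\section{The structure of Hecke algebras}

\subsection{Arbitrary covers}\label{S:general}
Let $W^0_\tau$ be the normal subgroup of $W_\tau$ generated by the reflections in the relevant walls. Let $A_\tau\supset A_0$ be the component of the complement of these walls that contains $A_0$. Let $S_\tau$ be the set of reflections in the walls of $A_\tau$, and $\Omega_\tau$ the stabilizer of $A_\tau$ in $W_\tau$. For $w\in W_\tau$, let $l_\tau(w)$ be the number of relevant walls between $A_0$ and $wA_0$.

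By \cite[V, \S3]{Bou}, $(W^0_\tau,S_\tau)$ is a Coxeter system with length function $l_\tau$, every reflection in $W_\tau^0$ is the reflection in a relevant wall, and $W_\tau=W^0_\tau\rtimes\Omega_\tau$. For $s=s_H\in S_\tau$, with $H$ parallel to $\ker\alpha$, define $q_s>1$ by
\begin{equation}\label{qs}
q_s^{1/2}-q_s^{-1/2}=\theta_H\,(d_H/\lambda_\alpha)^{1/2}.
\end{equation}

Each braid relation of $W^0_\tau$ can be written as $usu^{-1}=s'$, with $s,s'\in S_\tau$ and $u$ a word in $S_\tau$. By \eqref{equiv}, the involutions $\sigma_H$ satisfy these relations. So $s_H\mapsto\sigma_H$ embeds $W^0_\tau$ in $\wt W_\tau$, and the image is normal, again by \eqref{equiv}. With $\wt\Omega_\tau$ the preimage of $\Omega_\tau$, we get
\begin{equation}\label{semi}
\wt W_\tau=W^0_\tau\rtimes\wt\Omega_\tau.
\end{equation}
We may therefore take $\gamma_\tau$ to be inflated from $\Omega_\tau$. It is a coboundary on $W_\tau$ if and only if it is one on $\Omega_\tau$.

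\begin{lm}\label{compose}
If no relevant wall separates $C'$ from both $C$ and $C''$, then $\JJ_{C'',C'}\JJ_{C',C}=\JJ_{C'',C}$.
\end{lm}

\begin{proof}
First let $C'$ and $C''$ be adjacent across $H$. If $H$ does not separate $C$ from $C'$, apply Lemma \ref{Jlemma}(ii). Otherwise $H$ is not relevant and $\JJ_{C',C}=\JJ_{C',C''}\JJ_{C'',C}$, so Proposition \ref{cross} gives the claim.

In general, let $C_1$ be the neighbour of $C'$ on a minimal gallery to $C''$. By the case just treated, $\JJ_{C'',C'}\JJ_{C',C}=\JJ_{C'',C_1}\JJ_{C_1,C}$. The triple $(C,C_1,C'')$ again satisfies the hypothesis, and we conclude by induction on the length of the gallery.
\end{proof}

For $\sigma\in\wt W_\tau$ over $w$, the map $E_\sigma=\JJ_{A_0,wA_0}\circ\sigma$ is a natural endomorphism of $\pi_{A_0}$. It is therefore an element of $\HH(\ol G,\rho_\tau)$. Clearly $E_{z\sigma}=zE_\sigma$ for $z\in\mathbb S^1$.

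\begin{thm}\label{structure}
Let $\sigma,\sigma'\in\wt W_\tau$ lie over $w,w'$.
\begin{itemize}
\item[(i)] The element $E_\sigma$ is supported on $\ol Iw\ol I$. Choosing one $\sigma$ over each $w\in W_\tau$ gives a basis of $\HH(\ol G,\rho_\tau)$.
\item[(ii)] We have $E_\sigma^*=E_{\sigma^*}$. If $l_\tau(ww')=l_\tau(w)+l_\tau(w')$, then $E_\sigma E_{\sigma'}=E_{\sigma\sigma'}$.
\item[(iii)] For $s=s_H\in S_\tau$, we have $E_{\sigma_H}^2=1+(q_s^{1/2}-q_s^{-1/2})E_{\sigma_H}$.
\end{itemize}
Consequently $\HH(\ol G,\rho_\tau)\simeq\HH(W^0_\tau,(q_s))\rtimes\C[\Omega_\tau,\gamma_\tau]$.
\end{thm}

\begin{proof}
(i) Let $\Psi$ be adapted to $(wA_0,A_0)$. By Schur orthogonality, every $\phi'\in\pi_{A_0}$ satisfies
$$\phi'=\frac{\dim\rho_\tau}{\dim\tau}\int_{\ol I}\pi(k)\,\phi'_\Psi\,\iota_\Psi^*\,\rho_\tau(k)^{-1}dk.$$
For $\phi'=E_\sigma\phi$ we have $\phi'_\Psi=e_{\Psi,A_0}\pi(\dot w)\phi\,\iota_{w^{-1}\Psi}\,b$, with $b\in\End(\tau)$ independent of $\phi$. The idempotent $e_{\Psi,A_0}$ is absorbed by the integral, because $\iota_\Psi^*$ is $U_{\Psi,A_0}$-invariant. So $E_\sigma$ has the form \eqref{support} with $g=\dot w$. It is non-zero since it is invertible.

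Now let $w\in W_\ex$ be arbitrary. The conjugate $\rho'$ of $\rho_\tau$ by $\dot w$ is the representation of $\ol I_{wA_0}$ attached to the conjugate $w\tau$. The space of functions in $\HH(\ol G,\rho_\tau)$ supported on $\ol Iw\ol I$ has the same dimension as $\Hom_{\ol I\cap\ol I_{wA_0}}(\rho',\rho_\tau)$. Take $\Psi$ adapted to $(A_0,wA_0)$. Then $\ol I\cap\ol I_{wA_0}$ contains $U_{-\Psi,wA_0}$, $\Mo$ and $U_{\Psi,A_0}$. The space $\rho'$ is generated under $U_{-\Psi,wA_0}$ by $e_{\Psi,wA_0}\rho'\simeq w\tau$, and an intertwiner maps this subspace into $e_{\Psi,A_0}\rho_\tau\simeq\tau$. So the dimension is at most $1$, and it is $0$ unless $w\in W_\tau$.

(ii) We have $E_\sigma^*=\sigma^*\JJ_{wA_0,A_0}=E_{\sigma^*}$ and $E_\sigma E_{\sigma'}=\JJ_{A_0,wA_0}\JJ_{wA_0,ww'A_0}\sigma\sigma'$. The condition on lengths says that no relevant wall separates $wA_0$ from both $A_0$ and $ww'A_0$. Apply Lemma \ref{compose}.

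(iii) Choose an alcove $C\subset A_\tau$ that has $H$ as a wall. Lemmas \ref{compose} and \ref{Jlemma}(iii) give
$$E_{\sigma_H}=\JJ_{A_0,C}\,(\JJ_{C,sC}\,\sigma_H)\,\JJ_{C,A_0},\qquad\JJ_{C,A_0}=\JJ_{A_0,C}^{-1}.$$
Now apply \eqref{quad}.

By \eqref{semi}, the relations (ii) and (iii) are the defining relations of the semidirect product, and by (i) the bases correspond.
\end{proof}

\subsection{Brylinski--Deligne covers of split groups}\label{S:BD}
In the rest of the paper $\ol G$ is a Brylinski--Deligne cover of a split group, as in \S\ref{S:cover}. Thus $M=T$ and $M_0=T_0=\mathbf T(O)$. The representation $\tau$ may have dimension greater than one. By \S\ref{S:cover}, however, $\ol h_\alpha$ is a homomorphism from $O^{(n_\alpha)}$ to the centre of $\To$. So for each $k\in\Z$,
$$\tau_{\alpha+k}(u)=\epsilon\big((\varpi,u)_n^{kQ(\alpha^\vee)}\big)\,\tau(\ol h_\alpha(u))$$
is a character of $O^{(n_\alpha)}$. In the tame case $O^{(n_\alpha)}=O^\times$, and these are the characters of \cite[\S4.1]{Wa}. Recall that
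$$\Phi_\tau=\{\alpha\in\Phi:\tau_\alpha\text{ is trivial on }O^{\times n_\alpha}\},$$
and that $c_\alpha\ge1$ is least such that $\tau_\alpha(z^{n_\alpha})=1$ for all $z\in1+\p^{c_\alpha}$.

\begin{lm}\label{theta}
The zero set $H$ of $\alpha+k$ is relevant if and only if $\tau_{\alpha+k}$ is trivial, and then $\theta_H^2=(1-q^{-1})^2|n_\alpha|_F$. The integers $k$ with this property form one coset of $n_\alpha\Z$ if $\alpha\in\Phi_\tau$, and there are none otherwise.
\end{lm}

\begin{proof}
The measure $\Theta=\Theta_{\alpha,H}$ is $1-q^{-1}$ times the mean of $\ol w_\alpha(a)$ over $a\in\varpi^kO^\times$. By \eqref{ww}, $\Theta\Theta^*$ is $(1-q^{-1})^2$ times the mean of $(a,u)_n^{Q(\alpha^\vee)}\ol h_\alpha(u)$ over $a\in\varpi^kO^\times$ and $u\in O^\times$. For fixed $u$,
\begin{equation}\label{mean}
\underset{a\in\varpi^kO^\times}{\operatorname{mean}}\ \tau\big((a,u)_n^{Q(\alpha^\vee)}\ol h_\alpha(u)\big)=\begin{cases}\tau_{\alpha+k}(u)&\text{if }u\in O^{(n_\alpha)},\\0&\text{otherwise.}\end{cases}
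\end{equation}
Averaging over $u$ and using \eqref{index} gives the first assertion. The second holds because $\epsilon((\varpi,\cdot)_n^{Q(\alpha^\vee)})$ generates the character group of $O^{(n_\alpha)}/O^{\times n_\alpha}$, which has order $n_\alpha$.
\end{proof}

\begin{lm}\label{lambda}
For every root $\alpha$ we have $\lambda_\alpha=|n_\alpha|_F\,q^{1-c_\alpha}$.
\end{lm}

\begin{proof}
Put $m=n_\alpha$. We use an alcove with $U_{\alpha,C}=\ol e_\alpha(O)$ and $U_{-\alpha,C}=\ol e_{-\alpha}(\p)$. Let $0\neq a\in O$, $b\in\p$ and $u=1+ab$. Then
\begin{align*}
\ol e_\alpha(a)\ol e_{-\alpha}(b)&=\ol e_{-\alpha}(a^{-1})\,\ol w_\alpha(a)\,\ol e_{-\alpha}(u/a)\\
&=\ol e_{-\alpha}(a^{-1})\,\ol w_\alpha(a)\,\ol e_\alpha(a/u)\,\ol w_\alpha(a/u)^{-1}\,\ol e_\alpha(a/u).
\end{align*}
The $\To$-component of this element is $\ol w_\alpha(a)\ol w_\alpha(a/u)^{-1}=(a/u,u)_n^{Q(\alpha^\vee)}\ol h_\alpha(u)$. By Lemma \ref{Iwahori}(iii), $\lambda_\alpha$ is the mean of its image under $\tau$.

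The set of $a$ with $\val(a)=k$ has volume $(1-q^{-1})q^{-k}$. For each such $a$, the element $u$ is uniformly distributed on $1+\p^{k+1}$. We fix $u$, replace $a$ by $au$, and apply \eqref{mean}. With $du$ the additive Haar measure of volume $1$ on $O$, we obtain
\begin{align*}
\lambda_\alpha&=(q-1)\sum_{k\geq0}\int_{O^{(m)}\cap(1+\p^{k+1})}\tau_{\alpha+k}(u)\,du\\
&=(q-1)\int_{O^{(m)}}\tau_\alpha(u)\sum_{0\le k<\val(1-u)}\zeta_u^k\,du,
\end{align*}
where $\zeta_u=\epsilon((\varpi,u)_n^{Q(\alpha^\vee)})$.

For $1\ne u\in O^{(m)}$, the Steinberg relation $(1-u,u)_n=1$ gives $\zeta_u^{\val(1-u)}=1$. So the inner sum is $0$ unless $\zeta_u=1$, that is, unless $u\in O^{\times m}$, and then it is $\val(1-u)$. Now substitute $u=z^m$. Since $[O^\times:O^{\times m}]=m|m|_F^{-1}$ and $\val(1-z^m)=\sum_{\zeta\in\mu_m}\val(1-\zeta z)$, we get
\begin{align*}
\lambda_\alpha&=(q-1)|m|_F\int_{O^\times}\tau_\alpha(z^m)\val(1-z)\,dz\\
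&=(q-1)|m|_F\sum_{j\geq1}\int_{1+\p^j}\tau_\alpha(z^m)\,dz=(q-1)|m|_F\sum_{j\geq c_\alpha}q^{-j}.
\end{align*}
The last expression equals $|m|_F\,q^{1-c_\alpha}$.
\end{proof}

\begin{thm}\label{parameters}
We have $\dim\rho_\tau=\dim\tau\prod_{\alpha>0}|n_\alpha|_F^{-1}q^{c_\alpha-1}$, and $q_s=q$ for all $s\in S_\tau$.
\end{thm}

\begin{proof}
The first formula follows from Proposition \ref{rho} and Lemma \ref{lambda}. For a relevant wall $H$ parallel to $\ker\alpha$ we have $c_\alpha=1$ and $d_H=q$. The factors $|n_\alpha|_F$ of Lemmas \ref{theta} and \ref{lambda} cancel in \eqref{qs}, leaving $(1-q^{-1})q^{1/2}$.
\end{proof}

\begin{rmk}\label{compare}
In the setting of \cite{Wa}, $\tau$ is a character $\chi$. The type constructed there is a character $\rho'$ of a group $\ol{J_\chi}\subset\ol I$ of index $\prod_{\alpha>0}q^{c_\alpha-1}$. This group has an Iwahori decomposition, and $\rho'$ extends $\chi$ trivially over the unipotent parts. Hence $P_{\Psi,A_0}=e_{\Psi,A_0}e_{\rho'}e_{-\Psi,A_0}$, and so $\rho_\tau$ contains $\rho'$. Comparing dimensions gives $\rho_\tau\simeq\Ind_{\ol{J_\chi}}^{\ol I}\rho'$. The two types therefore have the same Hecke algebra. For $n=1$ this applies to Roche's types.
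\end{rmk}

\section{Local Shimura correspondence}

\subsection{The affine part}
Let $Z_0=Z(\ol T)\cap\To$. It acts on $\tau$ by a genuine character $\omega_\tau$, and we write $W(\omega_\tau)$ for the stabilizer of $\omega_\tau$ in $W$. For the statements about the torus in the next lemma, compare \cite{KT26}.

\begin{lm}\label{torus}
The group $Z_0$ is the preimage of the image of $\mathbf T_{Q,n}(O)\to T_0$, and $\dim\tau=|[Y:Y_{Q,n}]|_F^{-1/2}$. There is an exact sequence
$$1\longrightarrow Y_{Q,n}\longrightarrow W_\tau\longrightarrow W(\omega_\tau)\longrightarrow1.$$
\end{lm}

\begin{proof}
Choose bases $(y_i)$ and $(z_i)$ of $Y$ with $B_Q(y_i,z_j)=b_i\delta_{ij}$, and put $m_i=n/\gcd(n,b_i)$. Then the $m_iy_i$ form a basis of $Y_{Q,n}$. Let $a_i\in O^\times$. By \eqref{comm}, a lift of $\prod y_i(a_i)$ is central in $\ol T$ exactly when all $a_i\in O^{\times m_i}$. It is central in $\To$ exactly when all $a_i\in O^{(m_i)}$. By the Stone--von Neumann theorem, the irreducible genuine representations of $\To$ correspond to the genuine characters of $Z(\To)$, and they have dimension $[\To:Z(\To)]^{1/2}$. With \eqref{index}, this proves the first sentence.

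The group $Z(\To)/Z_0\simeq\prod O^{(m_i)}/O^{\times m_i}$ has order $[Y:Y_{Q,n}]$. The map $y\mapsto\epsilon([y(\varpi),\cdot])$ from $Y/Y_{Q,n}$ to its character group is onto, as we see by taking $y=z_i$. So it is bijective. Hence $Y/Y_{Q,n}$ permutes simply transitively the irreducible genuine representations of $\To$ on which $Z_0$ acts by a given character. The exact sequence follows.
\end{proof}

Since $W^0_\tau$ permutes the relevant walls, $\Phi_\tau$ is stable under the group $W(\Phi_\tau)$ generated by its reflections. So the roots $\alpha/n_\alpha$ and the coroots $n_\alpha\alpha^\vee$, for $\alpha\in\Phi_\tau$, do define a split group $G_\tau$ with maximal torus $\mathbf T_{Q,n}$. By Lemma \ref{torus}, $W_{\tau,\ex}=W^0_\tau Y_{Q,n}$ is normal in $W_\tau$, with finite quotient
$$R_\tau\simeq W(\omega_\tau)/W(\Phi_\tau).$$
Let $\HH(W_{\tau,\ex})$ be the span of the $E_\sigma$ with $\sigma$ over $W_{\tau,\ex}$.

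Call $v\in V$ \emph{special} if, for each $\alpha\in\Phi_\tau$, it lies on a relevant wall parallel to $\ker\alpha$. Special points exist. Indeed, choose a relevant wall for each root in a basis of $\Phi_\tau$, and take $v$ on all of them. The corresponding reflections generate a group that fixes $v$ and maps onto $W(\Phi_\tau)$, so $v$ is special. By Lemma \ref{theta}, if we take a special point as the origin, the relevant walls become the hyperplanes
\begin{equation}\label{walls}
\alpha/n_\alpha=k\qquad(\alpha\in\Phi_\tau,\ k\in\Z),
\end{equation}
and $W_{\tau,\ex}$ becomes $Y_{Q,n}\rtimes W(\Phi_\tau)$.

\begin{thm}\label{LSC}
Let $I_\tau$ be an Iwahori subgroup of $G_\tau$. There is an algebra isomorphism
$$\Upsilon:\HH(G_\tau,\mathbf 1_{I_\tau})\longrightarrow\HH(W_{\tau,\ex})$$
that preserves involutions and traces. If $\tau$ is distinguished, then $G_\tau=G_{Q,n}$ and $\HH(W_{\tau,\ex})=\HH(\ol G,\rho_\tau)$. In that case the component of $[\ol T,\pi_\tau]_{\ol G}$ is equivalent to the Iwahori component of $G_{Q,n}$.
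\end{thm}

\begin{proof}
By \eqref{walls}, $W_{\tau,\ex}$ is the extended affine Weyl group of $G_\tau$, and $l_\tau$ is its length function for the alcove $A_\tau$. We may take $I_\tau$ to be the Iwahori subgroup of this alcove.

We claim that $\wt W_\tau$ splits over $W_{\tau,\ex}$, by a homomorphism $w\mapsto\sigma_w$ that extends the embedding of $W^0_\tau$. For $y\in Y_{Q,n}$, a lift $z$ of $y(\varpi^{-1})$ is central in $\ol T$, so $\delta_ze_\tau$ is an element of $\wt W_\tau$ over $\mathsf t_y$. Hence the preimage $\wt Y$ of $Y_{Q,n}$ in $\wt W_\tau$ is abelian. By \eqref{semi}, the preimage of $\Omega_\tau\cap W_{\tau,\ex}$ is isomorphic to $W^0_\tau\wt Y/W^0_\tau$, so it is abelian too. As $\mathbb S^1$ is divisible, this preimage splits. The claim now follows from \eqref{semi}.

Give $I_\tau$ volume one, and let $\Upsilon$ send $q^{-l_\tau(w)/2}\mathbf 1_{I_\tau wI_\tau}$ to $E_{\sigma_w}$. By Theorems \ref{structure} and \ref{parameters}, the elements $E_{\sigma_w}$ form a basis that satisfies the Iwahori--Matsumoto relations. On both sides the involution sends the basis element of $w$ to that of $w^{-1}$, and the trace is the coefficient of the identity. If $\Phi_\tau=\Phi$, then $R_\tau$ is trivial, and the remaining assertions follow from Theorem \ref{type}.
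\end{proof}

For the double covers that they consider, the following Satake isomorphism was obtained by Karasiewicz--Takeda \cite{KT25}.

\begin{cor}
Suppose that $\tau_\alpha$ is trivial for all $\alpha\in\Phi$, and let $K=\mathbf G(O)$. Then $\rho_\tau$ extends to a representation $\wt\rho$ of $\ol K$ with $\HH(\ol G,\wt\rho)\simeq\C[Y_{Q,n}]^W$.
\end{cor}

\begin{proof}
Here $\tau$ is distinguished and $0$ is special. Let $e$ be the image under $\Upsilon$ of the idempotent of $\mathbf G_{Q,n}(O)$. It is supported on $\ol K$, so it defines a projection of $\Ind_{\ol I}^{\ol K}\rho_\tau$ onto a subrepresentation $\wt\rho$. The trace of $e$ in the Hecke algebra is $(\sum_{w\in W}q^{l_\tau(w)})^{-1}=[K:I]^{-1}$, and its trace on the induced representation is $[K:I]\dim\rho_\tau$ times this. So $\dim\wt\rho=\dim\rho_\tau$, and $\wt\rho$ extends $\rho_\tau$ by Frobenius reciprocity. Finally, $\HH(\ol G,\wt\rho)\simeq e\HH(\ol G,\rho_\tau)e$ is the spherical Hecke algebra of $G_{Q,n}$.
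\end{proof}

\subsection{The whole Hecke algebra}
To attach a component of $G_{Q,n}$ to every $\tau$, we need a base point. We assume from now on that a distinguished representation $\tau_0$ exists, and we fix one. This is possible in the following two cases.
\begin{itemize}
\item If $p\nmid n$ and $s$ is a splitting over $\mathbf G(O)$, let $\tau_0$ be the genuine character trivial on $s(T_0)$. It is distinguished, because $s$ agrees with $\ol e_\alpha$ on the pro-$p$ group $O$ for each $\alpha$.
\item A distinguished character of $Z(\ol T)$ in the sense of \cite[\S6.4]{GG} is trivial on $\ol h_\alpha(z^{n_\alpha})$ for the simple roots $\alpha$. So any $\tau_0$ lying over its restriction to $Z_0$ is distinguished. By \cite[Theorem 6.6]{GG}, with $D$ chosen fair as there, such characters exist if $\eta$ is trivial or the derived group of $\mathbf G$ is simply connected.
\end{itemize}

Let $\chi=\chi_{Q,n}$ be the pull-back of $\omega_\tau\omega_{\tau_0}^{-1}$ to $\mathbf T_{Q,n}(O)$. In the first case this is the character used in \cite{Wa}. We apply the previous sections to the linear group $G_{Q,n}$ and to $\chi$. The character $\chi$ is trivial on $(n_\alpha\alpha^\vee)(O^\times)$ exactly when $\alpha\in\Phi_\tau$, so its relevant walls are the hyperplanes \eqref{walls}. By Lemma \ref{torus}, $\omega_{\tau_0}$ is $W$-invariant, and hence
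$$W_\chi=Y_{Q,n}\rtimes W(\omega_\tau),\qquad G_\chi=G_\tau,\qquad R_\chi\simeq R_\tau.$$

The next lemma goes back to \cite{HL80}; see also \cite{Ro}. We include a proof that works for every $p$.

\begin{lm}\label{linear}
In a split linear group, every character $\chi$ of $T_0$ extends to its stabilizer in $N$.
\end{lm}

\begin{proof}
By \cite[Lemma 2.1.A]{LaS}, the Tits representatives $\mathsf n(w)$, $w\in W$, satisfy $\mathsf n(w)\mathsf n(w')=\big(\prod_\alpha\alpha^\vee(-1)\big)\mathsf n(ww')$. The product is over the $\alpha>0$ with $w^{-1}\alpha<0$ and $(ww')^{-1}\alpha>0$. Let $\Phi'$ be the set of roots with $\chi(\alpha^\vee(-1))=-1$, and let $l'(w)$ count the positive $\alpha\in\Phi'$ with $w^{-1}\alpha<0$. If $w$ and $w'$ fix $\chi$, they preserve $\Phi'=-\Phi'$. Then $l'(w)+l'(w')-l'(ww')$ is twice the number of roots of $\Phi'$ in the product. Therefore $y(\varpi)\,t\,\mathsf n(w)\mapsto\chi(t)\sqrt{-1}^{\,l'(w)}$, for $y\in Y$ and $t\in T_0$, is a character of the stabilizer.
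\end{proof}

Call an algebra isomorphism $\HH(G_{Q,n},\rho_\chi)\to\HH(\ol G,\rho_\tau)$ \emph{support-preserving} if there is a group isomorphism $\psi:W_\chi\to W_\tau$ such that functions supported on the double coset of $w$ go to functions supported on the double coset of $\psi(w)$.

\begin{thm}\label{full}
The affine parts $\HH(W_{\chi,\ex})$ and $\HH(W_{\tau,\ex})$ are isomorphic. There is a support-preserving isomorphism $\HH(G_{Q,n},\rho_\chi)\simeq\HH(\ol G,\rho_\tau)$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] $\tau$ extends to $\ol N_\tau$;
\item[(b)] $W_\tau v=v+Y_{Q,n}$ for some special point $v$.
\end{itemize}
Condition {\rm(a)} is necessary for the existence of any algebra isomorphism. If $|R_\tau|$ is prime to $n$, then {\rm(a)} and {\rm(b)} hold.
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{LSC}, applied to both groups. By Lemma \ref{linear} we may take $\gamma_\chi=1$.

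\emph{Sufficiency.} By (a) we may take $\gamma_\tau=1$. By (b), the translation $\mathsf t_v$ conjugates $W_\chi$ onto $W_\tau$, and it matches the relevant walls. After composing it with an element of $W^0_\tau$, it also carries $A_\chi$ to $A_\tau$. Now apply Theorems \ref{structure} and \ref{parameters}.

\emph{Necessity.} The algebra $\HH(G_{Q,n},\rho_\chi)$ has a one-dimensional module, on which the basis element of $w$ acts by $q^{l_\chi(w)/2}$. A one-dimensional module of $\HH(\ol G,\rho_\tau)$ gives a character of $\wt\Omega_\tau$ that is the identity on $\mathbb S^1$. Then $\gamma_\tau$ is a coboundary. So any algebra isomorphism forces (a).

Now let the isomorphism preserve supports. By Theorem \ref{structure}, $\HH(\ol G,\rho_\tau)$ is graded by $W_\tau/W^0_\tau$. For $s\in S_\chi$, the image $E$ of the basis element of $s$ is homogeneous and satisfies $E^2=1+(q^{1/2}-q^{-1/2})E$. So its degree is trivial, and $\psi(W^0_\chi)\subset W^0_\tau$. The finite group $\Gamma=\psi(W(\omega_\tau))$ fixes a point $v$. It maps injectively, hence bijectively, to $W(\omega_\tau)$. Thus $W_\tau=Y_{Q,n}\Gamma$ and $W_\tau v=v+Y_{Q,n}$. In the same way $\psi(W(\Phi_\tau))\subset\Gamma\cap W^0_\tau$ maps onto $W(\Phi_\tau)$. So for each $\alpha\in\Phi_\tau$, the group $W^0_\tau$ contains a reflection that fixes $v$ and has linear part $s_\alpha$. Hence $v$ is special.

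\emph{The coprime case, condition {\rm(a)}.} The class of $\gamma_\tau$ in $H^2(W_\tau,\C^\times)$ is trivial on $W_{\tau,\ex}$, by the proof of Theorem \ref{LSC}. By corestriction it is killed by $|R_\tau|$. On the other hand, $(\det\tau)^n$ is a character of $T_0$ fixed by $W_\tau$. By \S\ref{S:stab}, the obstruction to extending it to $\ol N_\tau$ is $\gamma_\tau^{-n\dim\tau}$. So by Lemma \ref{linear} the class is killed by $n\dim\tau$, which divides a power of $n$ by Lemma \ref{torus}. Hence the class is trivial.

\emph{The coprime case, condition {\rm(b)}.} The special points form one coset $v+\Lambda$ of the group
$$\Lambda=\{y\in V:\alpha(y)\in n_\alpha\Z\text{ for all }\alpha\in\Phi_\tau\}\supset Y_{Q,n}.$$
Write $\bar w$ for the linear part of $w\in W_\tau$. The map $w\mapsto wv-v$ is a $1$-cocycle of $W_\tau$ with values in $\Lambda/Y_{Q,n}$. The group $W_{\tau,\ex}$ acts trivially on $\Lambda/Y_{Q,n}$, and the cocycle vanishes on it. So we get a class in $H^1(R_\tau,\Lambda/Y_{Q,n})$, which is killed by $|R_\tau|$. It is also killed by $n$. Indeed, $nv\in\Lambda$ because $\alpha(v)\in\Z$ for $\alpha\in\Phi_\tau$, and
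$$n(wv-v)=\bar w(nv)-nv+n\,w(0),\qquad n\,w(0)\in nY\subset Y_{Q,n}.$$
Hence there is $y\in\Lambda$ with $wv-v\equiv\bar wy-y$ modulo $Y_{Q,n}$ for all $w$. The special point $v-y$ satisfies (b).
\end{proof}

\begin{cor}\label{families}
In each of the following cases, $\HH(\ol G,\rho_\tau)\simeq\HH(G_{Q,n},\rho_{\chi_{Q,n}})$ for every $\tau$, so the corresponding Bernstein components are equivalent.
\begin{itemize}
\item[(i)] $\mathbf G=\mathrm{GL}_r$ and $Q(\alpha^\vee)$ is prime to $n$. This includes the Kazhdan--Patterson covers.
\item[(ii)] $\mathbf G=\mathrm{Sp}_{2r}$ and $Q=\pm1$ on the short coroots.
\item[(iii)] The degree $n$ is prime to the order of $\pi_1(\ol G^\vee_{\rm der})$, and $p\nmid\gcd(n,|W|)$.
\end{itemize}
\end{cor}

\begin{proof}
We check that $|R_\tau|$ is prime to $n$.

(i) The pull-back of $\chi$ to $nY\otimes O^\times$ is a tuple $(\chi_1,\dots,\chi_r)$. A permutation that fixes $\chi$ is a product of transpositions $(ij)$ with $\chi_i=\chi_j$. These lie in $W(\Phi_\tau)$, because $n_\alpha=n$. So $R_\tau=1$.

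(ii) Let $(f_i)$ be the standard basis of $Y$ multiplied by $n/\gcd(n,2)$. It is a basis of $Y_{Q,n}$, and we write $\chi=(\chi_1,\dots,\chi_r)$ accordingly. The stabilizer of this tuple in the group of signed permutations is generated by reflections. The short roots have modified coroots $\pm f_i\pm f_j$, so a reflection in a short root that fixes $\chi$ lies in $W(\Phi_\tau)$. The other reflections are commuting sign changes. Hence $R_\tau$ is a $2$-group, which settles the case of odd $n$. For even $n$, the long roots have modified coroots $\pm2f_i$. The $i$-th sign change fixes $\chi$ only if $\chi_i^2=1$, and then it lies in $W(\Phi_\tau)$. So $R_\tau=1$.

(iii) View $\chi$ as a homomorphism from $O^\times$ to the maximal torus of $\ol G^\vee$. Then $R_\tau$ is the component group of the centralizer of its image. This image is generated by one element $s_0$ together with elements $s_1,\dots,s_k$ of $p$-power order. For an element $s$ of finite order in a connected complex reductive group $L$, the group $\pi_0(Z_L(s))$ embeds in $\pi_1(L_{\rm der})$, and its exponent divides the order of $s$ \cite[II, \S4]{SS}. Apply this to $s_0$ in $\ol G^\vee$, and then to each $s_j$ in the connected centralizer of $s_0,\dots,s_{j-1}$. We find that a prime dividing $|R_\tau|$ either equals $p$ or divides $|\pi_1(\ol G^\vee_{\rm der})|$. Since $|R_\tau|$ divides $|W|$, the claim follows.
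\end{proof}

\subsection{Two examples}\label{S:examples}
Each condition of Theorem \ref{full} can fail already for tame double covers. In both examples $n=2$, the prime $p$ is odd, and $\nu=(\varpi,\cdot)_2$ is the quadratic character of $O^\times$.

\begin{eg}
Condition (a) can fail. Let $q\equiv3\pmod 4$, so that $(\varpi,\varpi)_2=-1$, and let $\mathbf G=\mathrm{GL}_2^4$. Let $\ol G=G\times\{\pm1\}$ be defined by the cocycle
$$(g,g')\longmapsto\prod_{k<l}(\det g_k,\det g'_l)_2.$$
This is the pull-back of a Brylinski--Deligne cover of $\mathbf G_m^4$, and all $n_\alpha$ equal $1$. For $t=(\diag(a_k,b_k))_k\in T_0$ put $\tau(t,\zeta)=\zeta\prod_k\nu(a_k)$. Then $\Phi_\tau$ is empty.

Let $x_i\in\ol G$ lift the element with $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the $i$-th factor and $\diag(\varpi,1)$ in the other three. Conjugation by $x_i$ exchanges $a_i$ and $b_i$, and multiplies $\zeta$ by
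$$\prod_{k\neq i}\prod_{l\neq k}\nu(a_lb_l)=\nu(a_ib_i).$$
So $x_i\in\ol N_\tau$, and $R_\tau=W$ has order $16$. Let $h_i\in G$ be $\diag(\varpi,\varpi^{-1})$ in the $i$-th factor. For $i\neq j$ there are seven pairs $(k,l)$ with $k\neq i$, $l\neq j$ and $k\neq l$. Hence $[x_i,x_j]=(h_i^{-1}h_j,-1)$, and
$$[x_1,x_2]\,[x_2,x_3]\,[x_3,x_1]=(1,-1).$$
Thus $\ol N_\tau$ has no genuine character. So $\gamma_\tau$ is not a coboundary, and $\HH(\ol G,\rho_\tau)$ has no one-dimensional module.

In fact the two Bernstein components are not equivalent. The algebra $\HH(G_{Q,n},\rho_\chi)=\C[Y_{Q,n}\rtimes W]$ has centre $\C[Y_{Q,n}]^W$, so the characters of $W$ give $16$ simple modules with the same central character. The algebra $\HH(\ol G,\rho_\tau)$ is a crossed product of the commutative algebra $\mathcal A=\HH(W_{\tau,\ex})$ by $W$, and $\mathcal A^W$ is central. Its simple modules with a given central character are therefore all quotients of one $16$-dimensional module, induced from a character of $\mathcal A$. Each has dimension at least $2$, so there are at most $8$ of them.
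\end{eg}

\begin{eg}
Condition (b) can fail for a simply connected group. Let $q\equiv1\pmod4$, and let $\ol G$ be the double cover of $\mathrm{SL}_4(F)$ with $Q(\alpha^\vee)=1$. Then $B_Q$ is the standard form on $Y=\{y\in\Z^4:\sum y_i=0\}$. Using the splitting over $\mathrm{SL}_4(O)$, identify genuine characters of $\To$ with characters of $T_0$. Choose a character $\xi$ of $O^\times$ with $\xi^2=\nu$, and put $\tau(t)=\xi(t_1t_2)$.

Let $w=(13)(24)$. By \eqref{comm}, the element $\mathsf t_yw$ carries $\tau$ to the character
$$t\longmapsto\xi(t_3t_4)\prod_i\nu(t_i)^{y_i}=\tau(t)\,\nu(t_1t_2)\prod_i\nu(t_i)^{y_i}.$$
So $\mathsf t_yw\in W_\tau$ exactly when $y_1\equiv y_2\not\equiv y_3\equiv y_4\pmod2$. Such $y$ exist, for instance $(1,-1,0,0)$. For each of them $(\mathsf t_yw)^2$ is a non-trivial translation, since $y_1+y_3$ is odd. Hence no element of $W_\tau$ over $w$ has a fixed point, and (b) fails.
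\end{eg}

\end{document}
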